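\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}

\title{Shortest Paths in Dense Distance Graphs\\ in $(n/\sqrt r)\,2^{O(\log^* n)}$ Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dense distance graph of an $r$-division of an $n$-vertex planar digraph replaces each region by a clique of distances between its boundary vertices. It has $O(n/\sqrt r)$ vertices. The known single-source shortest path algorithms for it, due to Fakcharoenphol and Rao, to Mozes, Nussbaum and Weimann, and to Gawrychowski and Karczmarz, spend nearly $\log^2 r$ time per vertex or more.

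We give a Las Vegas algorithm with expected running time $\frac{n}{\sqrt r}\,2^{O(\log^* n)}$. This is optimal up to a factor that grows more slowly than every fixed iterate of the logarithm. The bound holds for all $r$, for real lengths, and for a price function that arrives together with the source. The algorithm does not sort the vertices by distance. It learns, as it runs, a hierarchy of separators suited to the unknown shortest path tree.
\end{abstract}

\section{Introduction}
With non-negative real lengths, Dijkstra's algorithm finds shortest paths from one source in $O(m+n\log n)$ time~\cite{FT}. Its logarithm comes from sorting, which can be avoided~\cite{DMMSY}: Duan et al.~\cite{DMSY} achieve $O(n\sqrt{\log n\log\log n})$ time on sparse digraphs. For planar digraphs, Henzinger et al.~\cite{HKRS} obtained linear time by means of separators.

Many planar graph algorithms, however, search a compressed graph that is not planar. Let $G$ be divided into edge-disjoint regions $G_1,\dots,G_g$, and let $\partial G_i$ be the set of vertices that $G_i$ shares with other regions. The \emph{dense distance graph} (DDG) of Fakcharoenphol and Rao~\cite{FR} has, for each $i$, a clique on $\partial G_i$ whose lengths are the distances in $G_i$. Put $N=\sum_i|\partial G_i|$. In an $r$-division we have $g=O(n/r)$, $|V(G_i)|=O(r)$ and $|\partial G_i|=O(\sqrt r)$, so $N=O(n/\sqrt r)$. Searching the DDG is the central step of algorithms for flows~\cite{BKMNW} and of exact and dynamic distance oracles~\cite{FR,MS,DPW}.

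The original FR-Dijkstra takes $O(\frac n{\sqrt r}\log n\log r)$ time. Mozes, Nussbaum and Weimann~\cite{MNW} combined it with~\cite{HKRS} and obtained $O(\frac n{\sqrt r}\log^2r)$. Gawrychowski and Karczmarz~\cite{GK} obtained
\[
O\Bigl(\frac n{\sqrt r}\Bigl(\frac{\log^2r}{\log^2\log r}+\log n\log^\epsilon r\Bigr)\Bigr).
\]
Their algorithm also accepts a price function and a set $P$ of additional edges together with the source. We know of no better published bound.

We solve the problem in
\[
\frac n{\sqrt r}\,2^{O(\log^*r)}\log^*n
\]
expected time, with the same preprocessing as in~\cite{GK} and with the price function given at query time (Theorem~\ref{t:main}). For a general partition with few holes and arbitrary additional edges, the bound is $(N+(g+|P|)\log^{O(1)}N)\,2^{O(\log^*N)}$.

The output has size $\Theta(n/\sqrt r)$ in the worst case, so only the $\log^*$ factors separate this from the optimum. We have not removed them, nor the randomization. The constants are very large, and for constant $r$ the bound of~\cite{MNW} is better. Our algorithm uses the planarity of the whole graph, which is why additional edges cost more than in~\cite{GK}. Remark~\ref{r:largeP} covers large $P$.

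\paragraph{Overview of the Result}
Two obstacles have to be overcome.

The first is the cost of relaxing the edges of a Monge matrix implicitly. We start from the column groups and potential row sets of~\cite{GK}. After the column minima are subtracted, every row of a Monge matrix is unimodal, so no range minimum structure is needed. An overfull group can be split in linear expected time by a variant of Seidel's algorithm~\cite{Seidel}. This gives a \emph{distributor}, which passes each row on to the column intervals where it may matter, in constant amortized time. A staircase matrix is handled by a network of distributors of depth $O(\log^*r)$. The network combines the halving of~\cite{FR} with a recursion on short intervals, in the spirit of Klawe and Kleitman~\cite{KK}.

The second obstacle is the priority queue. Henzinger et al.\ avoid large queues by working speculatively inside a small piece of the graph for a limited time. Little work is wasted if few edges cross between pieces. A clique has no such pieces. We observe that only the edges of the \emph{shortest path tree} need to cross rarely, and that this tree remains planar when intervals of boundary vertices are contracted. Suitable pieces therefore exist, but they depend on the answer.

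We find them online. We record the edges of the contracted graph as they appear and delete a few random short paths to keep its neighbourhoods small. We then cluster it by balls of geometrically distributed radius, as Linial and Saks~\cite{LS} and Bartal~\cite{Bartal} do; see~\cite{FG} for a dynamic version of such clustering. Here the updates depend on the clustering itself. The analysis deals with this by giving every ball a \emph{deadline} that is fixed before its radius is drawn.

\paragraph{Model of Computation}
We use a word RAM with random bits and word size $w=\Omega(\log n)$. Lengths are real numbers and are only added, subtracted and compared. The output is always correct.

\paragraph{Outline of the Paper}
Section~\ref{s:pre} fixes the terminology. Sections~\ref{s:rect} and~\ref{s:stair} treat rectangular and staircase Monge matrices. Section~\ref{s:sched}, which is independent of them, replaces the priority queue. Section~\ref{s:sssp} combines the two parts, and Section~\ref{s:impl} gives an application.

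\section{Preliminaries}\label{s:pre}
\subsection{Partitions of Planar Graphs and Dense Distance Graphs}
Let $G$ be a plane digraph without negative cycles, partitioned into connected regions. By adding very long reverse edges, we may assume that all distances inside a region are finite. A \emph{hole} of $G_i$ is a face of $G_i$ that contains edges of other regions. Every region has $O(1)$ holes.

We assume that the edges of each region are consecutive around each vertex. Then each vertex of $\partial G_i$ meets other regions in exactly one corner of one hole. We regard a hole as the sequence of these vertices along its boundary walk.

\begin{remark}\label{r:corner}
The assumption holds if the underlying graph has maximum degree three, as in~\cite{MNW}. It can also be enforced whenever the regions do not cross each other at a vertex, as in divisions built from cycle separators~\cite{KMS}. Give a region a zero-length pendant edge in each corner where it meets others, and let the regions meet at the tips of these edges. This at most doubles $N$.
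\end{remark}

Each region is preprocessed on its own. As in~\cite{GK}, it comes with a price function that makes its lengths non-negative. An \emph{instance} then consists of a set $P$ of edges between boundary vertices, a source $s$, and a function $\phi$ on the boundary vertices. The reduced length $\ell(u,v)+\phi(u)-\phi(v)$ of every edge of the DDG and of $P$ is non-negative. We want the distances from $s$ in the union of the DDG and $P$. The source may also be a new vertex incident only to $P$.

\subsection{Monge Matrices}
A partial matrix $\mm$ is \emph{Monge} if
\[
\mm[u,v']+\mm[u',v]\le \mm[u,v]+\mm[u',v']\qquad(u<u',\ v<v')
\]
whenever the four entries are defined. Adding a constant to a row or a column preserves this property. A \emph{staircase} matrix of size $m$ is defined for $1\le u<v\le m$.

A \emph{token} $(u,\delta)$ consists of a row $u$ and an offset $\delta\in\mathbb R\times\mathbb Z\times\mathbb Z$, whose last coordinate identifies the row. Its \emph{value} at column $v$ is $\delta+\mm[u,v]$. Reals are added to the first coordinate and triples are compared lexicographically, so distinct tokens never tie in a column. Given a set of tokens, the \emph{owner} of a column is the token of least value there. We order tokens by row, and then by offset. The Monge inequality gives the following.

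\begin{fact}\label{f:suffix}
In a rectangular Monge matrix, if $\tau$ precedes $\tau'$, then $\tau$ beats $\tau'$ exactly on a suffix of the columns. Hence the owners are non-increasing from left to right, and each token owns an interval of columns.
\end{fact}

Let the columns of a rectangular Monge matrix $A$ be divided into intervals, called \emph{ports}. Write $A[u,\pi]=\min_{v\in\pi}A[u,v]$. This contracted matrix is Monge: apply the inequality to the columns attaining $A[u,\pi]$ and $A[u',\pi']$. Call $A$ \emph{normalized} if it is non-negative and every port contains a zero. Let $z_\pi$ be the first row with $A[z_\pi,\pi]=0$. By Fact~\ref{f:suffix}, $z_\pi$ is non-increasing in $\pi$.

\begin{lemma}\label{l:valley}
If $A$ is normalized, then $A[u,\pi]$ is non-increasing on the prefix of ports with $z_\pi\ge u$ and non-decreasing on the remaining ports.
\end{lemma}
\begin{proof}
Let $\pi<\pi'$. If $u\le z=z_{\pi'}$, then $A[u,\pi']\le A[u,\pi']+A[z,\pi]\le A[u,\pi]+A[z,\pi']=A[u,\pi]$. The case $u>z_\pi$ is symmetric.
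\end{proof}

So the minimum of row $u$ lies in the last port of that prefix or in the next port. The better of the two, or the left one in case of a tie, is the \emph{valley} $\val(u)$. The valley is non-increasing in $u$. Indeed, the pair of candidates moves left as $u$ grows, and for a fixed pair the claim is the Monge inequality.

\subsection{Data-Structural Prerequisites}
We use Fibonacci heaps~\cite{FT}, hash tables, and the following results.
\begin{itemize}[nosep]
\item The SMAWK algorithm~\cite{SMAWK} finds all column minima of an $a\times b$ Monge matrix in $O(a+b)$ time.
\item A set of $w^{O(1)}$ words supports insertions, deletions and predecessor searches in constant time~\cite{PT}. We call this a \emph{small dictionary}.
\item In a planar graph with $\nu$ vertices, one can find in $O(\nu)$ time a set of $O(\nu/T)$ vertices whose removal leaves components of at most $T^2$ vertices~\cite{Goodrich,KMS}.
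\end{itemize}

\section{Online Column Minima of a Rectangular Monge Matrix}\label{s:rect}
Let $A$ be normalized, with $l$ columns and with the rows $z_\pi$ known. Put $\alpha=2+\lceil\log^2l\rceil$. A \emph{distributor} for $A$ supports $\textsc{Insert}(\tau)$ for a new token $\tau$ and $\textsc{Isolate}(\pi)$ for a port $\pi$. It has two kinds of output: it can \emph{forward} a token through a port, and it can make a token \emph{bid} for a port. In this section, owners refer to the tokens inserted so far, and evaluating $A[u,v]$ or $A[u,\pi]$ counts as one step.

\subsection{The Components}
The ports are divided into intervals called \emph{groups}. Initially there is one group. A port that forms a group by itself is \emph{isolated}. The first and last column of a group are its two \emph{marks}. We keep the marks, with their owners, in a linked list and in a balanced search tree. Each group has a list of tokens, and three invariants hold.
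\begin{enumerate}[label=D.\arabic*,nosep]
\item The owner of each column is on the list of the column's group.\label{d1}
\item Each token on a list has bid for the port of that group nearest to the token's valley.\label{d2}
\item Each token on the list of an isolated port has been forwarded through it.\label{d3}
\end{enumerate}
We restore \ref{d2} and \ref{d3} whenever a token joins a list or a group is created. Lists of isolated ports need not be stored. Every other list has fewer than $2\alpha$ tokens.

\subsection{Implementing the Operations}
\paragraph{\textsc{Isolate}}
If $\pi$ is already isolated, do nothing. Otherwise cut its group into $\pi$ and the parts on either side. Find the owners of the new marks by reading the old list. Each new group keeps the tokens that lie, in the token order, between the owners of its marks, inclusively. By Fact~\ref{f:suffix} this preserves \ref{d1}. It takes $O(\alpha)$ steps.

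\paragraph{\textsc{Insert}}
The marks whose owners come after $\tau$ form a prefix. The place where this prefix ends is the \emph{position} of $\tau$; we explain below how to find it. Walk from the position in both directions, making $\tau$ the owner of each mark it wins, until it loses a mark on each side or reaches the end. By Fact~\ref{f:suffix}, $\tau$ owns nothing beyond the two lost marks.

The groups with both marks won belong entirely to $\tau$. Merge them into one group with an empty list. Then add $\tau$ to the at most three groups that have a column strictly between the lost marks. All but $O(1)$ of the visited marks are deleted, and we charge them to the isolations that created them.

\paragraph{Splitting a Group}
Suppose a stored list reaches $2\alpha$ tokens. Let $U$ be its first $\alpha$ tokens in the token order and $L$ the rest. The columns of the group owned by $L$ form a prefix, say of length $c$. We isolate the port containing column $\max(c,1)$ of the group. The lists on its two sides are then subsets of $L$ and of $U$. The potential $\sum\max(0,|\text{list}|-\alpha)$, summed over stored lists, shows that $a$ insertions cause at most $3a/\alpha$ splits.

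It remains to find $c$. For $x\in U$ and $y\in L$, let $c(x,y)$ be the length of the prefix on which $y$ beats $x$. Then $c=\max_y\min_xc(x,y)=\min_x\max_yc(x,y)$. Start with one token of each half and add the others in random order. Maintain $c$, the best token of $L$ at column $c$, and the best token of $U$ at column $c+1$.

A new $y\in L$ changes $c$ exactly if it beats the latter token at $c+1$. In that case the new value is $\min_xc(x,y)$. We compute it by taking the tokens $x$ in random order and running a binary search only when the minimum drops. For the $i$-th token this takes $O(i+\log i\log l)$ expected steps, including the update of the two best tokens. A new $x\in U$ is symmetric. Removing a token other than the two best leaves $c$ unchanged, so the $i$-th token changes $c$ with probability $O(1/i)$. The expected total is $O(\alpha+\log^2\alpha\log l)=O(\alpha)$.

\subsection{Finding Positions and Valleys}
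If there are $w^{O(1)}$ ports, two small dictionaries suffice. One holds the rows $z_\pi$. The other holds the rows that own marks, each with its first and last mark.

With more ports we need a promise. Call the distributor \emph{gated} if its rows are divided into intervals of $w^{O(1)}$ rows, called \emph{cells}, and the following holds. Let the \emph{leader} $\tau_I$ be the first token inserted from cell $I$. Then every token inserted after $\tau_I$ has all its values larger than the least value of $\tau_I$.

We now keep the two dictionaries separately for each cell. With one pointer per cell into the sequence $(z_\pi)$, this gives valleys in constant time. It also gives the position of a token whose cell owns a mark.

A leader $\tau_I$ is located with the search tree. After inserting it, we isolate its valley $c_I$ and say that $I$ has \emph{started}. Every later token loses to $\tau_I$ at some column of $c_I$, so $c_I$ stays isolated. Let $I^-<I<I^+$ be consecutive started cells, so that $c_{I^+}\le c_I\le c_{I^-}$. By Fact~\ref{f:suffix}, a new token from $I$ loses at the first column of $c_{I^+}$ and to the left of it. It also loses at the last column of $c_{I^-}$ and to the right of it. If $I^+$ or $I^-$ does not exist, the corresponding end of the matrix takes its place.

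Consequently, the marks strictly between $c_{I^+}$ and $c_I$ are changed only by isolations and by tokens from $I$ and $I^+$. Among these marks we store the place where the owners pass from cells after $I$ to cells up to $I$. It is updated in constant time after an insertion, and with the search tree after an isolation or a new leader.

Now let $\tau$ come from a started cell $I$ that owns no mark. If its position lies between the first mark of $c_{I^+}$ and the last mark of $c_{I^-}$, then it is one of the two stored places or is adjacent to a mark of $c_{I^+}$, $c_I$ or $c_{I^-}$. We test these $O(1)$ candidates. If none is right, the position lies, say, to the left of the first mark of $c_{I^+}$. Since $\tau$ loses that mark, it loses everything to the right of it as well. So $\tau$ owns nothing, and we discard it.

We have proved the following.

\begin{lemma}\label{l:dist}
Suppose a distributor has $w^{O(1)}$ ports or is gated. It can be initialized in time linear in its number of ports and cells. Any $a$ insertions and $a'$ isolations, where each leader also counts as an isolation, take $O(a+\alpha a')$ expected steps and produce $O(a+\alpha a')$ outputs. Invariants \ref{d1}--\ref{d3} hold, and no token is forwarded twice through one port. A port stops being isolated only when a new token becomes the owner of all its columns.
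\end{lemma}

\section{Online Column Minima of a Staircase Monge Matrix}\label{s:stair}
Let $\mm$ be a non-negative staircase Monge matrix of size $m$. Let $1=s_0<s_1<\dots<s_{\Lambda+1}=m$ be powers of two with $s_\Lambda=w^{O(1)}$. An interval of length $a$ is \emph{aligned} if it ends at a multiple of $a$.

\subsection{Partitioning a Staircase Matrix}
For $0\le i\le\Lambda$, each aligned interval of length $s_{i+1}$ is a \emph{frame}, and its aligned subintervals of length $s_i$ are its \emph{cells}. A frame is responsible for the entries $(u,v)$ with $u$ and $v$ in two different cells of it. Thus every entry belongs to exactly one frame. A frame has three kinds of distributors.

\paragraph{Column Distributors}
Let $J$ be a cell other than the first. For each $i'\le i$ and each aligned interval $J'\subseteq J$ of length $s_{i'}$, there is a distributor with columns $J'$. Its rows are all indices of the frame before $J$. If $i'>0$, its ports are the aligned intervals of length $s_{i'-1}$, and each leads to the column distributor on that interval. If $i'=0$, its only port is called a \emph{leaf} and leads nowhere.

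\paragraph{Rectangle Distributors}
For each aligned interval consisting of $2,4,8,\dots$ cells of the frame, there is a distributor $\rr$ whose rows are the left half and whose columns are the right half. Its ports are cells. A port $J$ leads to the column distributor on $J$.

\paragraph{Row Distributors}
For each cell $I$ other than the last, there is a distributor with rows $I$. Its columns are all indices of the frame after $I$. Its ports are the column sets of the at most $\log s_{i+1}$ rectangles whose rows contain $I$, and they lead to those rectangles.

\medskip
To \emph{issue} a token is to insert it into the row distributors containing its row, at most one for each $i$. A forwarded token is inserted into the distributor behind the port. There is at most one route from a row to a given distributor, and the set of rows can only grow along a route.

Only the rectangles of the largest frame can have more than $w^{O(1)}$ ports. For these we put a \emph{gate} between each row distributor and the rectangle. A gate holds tokens until the user opens it. It then releases them, beginning with the one whose least value in the rectangle is smallest, and stays open. The user must open the gates in such a way that the rectangles are gated.

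\subsection{Normalization}
Let $\mu(v)$ be the minimum of column $v$ over the rows of the frame before its cell. Column distributors use the matrix $A_0[u,v]=\mm[u,v]-\mu(v)$. A rectangle $\rr$ uses the matrix $A_\rr$ obtained from $A_0$ by subtracting from each port its minimum over the rows of $\rr$. A row distributor subtracts from each port $\rr$ the minimum of $A_\rr$ over its own rows.

All these matrices are normalized, and all subtracted numbers are non-negative. Hence the value of a token at a fixed column never decreases along its route. By Lemma~\ref{l:valley}, evaluating $A[u,\pi]$ takes two evaluations in the distributor behind $\pi$. So a step costs $2^{O(\Lambda)}$ time.

To compute the subtracted numbers and the rows $z_\pi$, take one token per row, with zero offset and ties broken by row index. In each row distributor, run SMAWK on the end columns of the ports, and pass to each port the rows between the owners of its ends. Do the same in each rectangle with the rows it has received. Each list so obtained contains the owner of every column of its port. The total length of the lists is linear in the length of the frame plus the number of ports. One more run of SMAWK in each cell gives $\mu$ and the rows $z_\pi$ of the column distributors. Evaluating the rows on the lists then gives the port minima and the rows $z_\pi$, first for the rectangles and then for the row distributors.

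The \emph{weight} of a port is the parameter $\alpha$ of its distributor. The weight of a gate is that of the ports of its rectangle. A route has $O(\Lambda)$ distributors, so Lemma~\ref{l:dist} gives the following.

\begin{lemma}\label{l:net}
The network can be built in $2^{O(\Lambda)}$ time per port. Issuing $a$ tokens, together with isolations and gate openings of total weight $a'$, takes $2^{O(\Lambda)}(a+a')$ expected time and produces $2^{O(\Lambda)}(a+a')$ bids.
\end{lemma}

We also need to know how often owners change. Fix at most one token for each row. The owner of a column in a frame is the best token from the earlier cells, if there is one.

\begin{lemma}\label{l:changes}
Consider a frame of length $m'$, and let $a$ be a power of two not exceeding its cell length.
\begin{enumerate}[label=(\alph*),nosep]
\item As the column moves from left to right, the aligned interval of $a$ rows containing its owner changes at most $2m'/a$ times.
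\item Cut the columns into aligned intervals of length $a$. There are at most $m'/a$ pairs $(u,J')$ such that row $u$ owns a column in the interval $J'$ and also one to the left of $J'$.
\end{enumerate}
\end{lemma}
\begin{proof}
An aligned interval of $a$ rows lies in one cell. Once it has supplied an owner, all its rows compete for all later columns. By Fact~\ref{f:suffix}, if an earlier interval then supplies an owner, the first interval never does so again. So every change either leaves an interval for the last time or enters one for the first time. This proves (a).

Within $J'$ the owners are non-increasing. By the same argument applied to single rows, only the last owner in $J'$ can appear again. This proves (b).
\end{proof}

\section{Scheduling Relaxations Without Sorting}\label{s:sched}
A \emph{relaxation system} has at most $M$ \emph{items}. Each item has a key from a totally ordered set, and initially all keys but one are infinite. A finite key determines the item that holds it, and also an item called its \emph{link}. An \emph{offer} proposes a key to an item and is accepted if it is smaller than the current key. An item is \emph{pending} if its key is finite and it has not been scanned with this key. \emph{Scanning} a pending item runs a given procedure, which makes offers.

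Each item $v$ has a \emph{final key} $t(v)$ with link $p(v)$. These are fixed in advance but unknown, and no key below $t(v)$ is ever offered to $v$. We ignore items with $t(v)=\infty$. An item is \emph{finished} once it has been scanned with its final key. We call $u$ \emph{earlier} than $v$ if $t(u)<t(v)$.

We are given powers of two $q_1,\dots,q_h$, where $q_1$ exceeds a sufficiently large constant, $2^{q_j/2}\le q_{j+1}\le2^{q_j}$, and $\log M=O(q_h)$. In particular, $q_{j+1}$ exceeds every fixed power of $q_j$ that occurs below. For each \emph{level} $j$ we are given a partition of the items into \emph{blocks}, which refines the partition of level $j+1$. Let $B_j(v)$ be the block of $v$. The \emph{$j$-edge} of a key joins the level-$j$ blocks of its holder and of its link. The level-$j$ \emph{link graph} is the simple graph formed by the $j$-edges of the final keys.

We assume the following for every order of scans and every level $j$, where $q=q_j$.
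\begin{enumerate}[label=S.\arabic*]
\item If all items earlier than $v$ are finished, then $v$ has its final key.\label{s1}
\item Each block has at most $K=q^{701}$ items. The link graph has at most $M/q^{690}$ nodes and edges in total.\label{s2}
\item Removing some set $X_j^*$ of at most $M/q^{718}$ blocks from the link graph leaves components of at most $q^{99}$ blocks.\label{s3}
\item At most $M/q^7$ items are \emph{exceptional}. Any other item $v$ has its final key once all earlier items of $B_j(v)$ are finished and, if $v$ is \emph{dependent}, $p(v)$ is finished too. A dependent item is later than its link, and each item is the link of at most $q$ dependent items.\label{s4}
\end{enumerate}
The algorithm does not know $X_j^*$, nor which items are exceptional or dependent. Finally, at most $M/q_h$ designated items are \emph{guarded}. A guarded item is its own link, and it may be scanned only when it is the earliest unfinished item.

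\subsection{The Components}
At level $j$ we put $\rho=2q^9$, $R=q^{100}$ and $D=R^3$. We add the subscript $j$ when needed.

\paragraph{The Known Graph and the Hubs}
We keep a growing simple graph $H_j$ on the blocks, initially without edges, and a growing set of blocks called \emph{hubs}. An item is \emph{$j$-novel} if the $j$-edge of its current key is neither a loop nor an edge of $H_j$. We test this by hashing. The \emph{neighbourhood} of a non-hub is the set of blocks that it reaches in $H_j$ by hub-free paths of length at most $\rho$.

\paragraph{The Balls}
Every non-hub is the \emph{centre} of one current \emph{ball}, and every hub of at most one. When a ball is created, it records the neighbourhood of its centre, called its \emph{snapshot}, together with the hub-free distances $\Delta(x)$ from the centre. It then draws the radius $\min(\Gamma,\rho/2)$, where $\Pr[\Gamma\ge i]=(1-q^{-8})^i$ for integers $i\ge0$. A ball never changes until it is killed.

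Let $x$ be a block of the snapshot. The ball \emph{touches}, \emph{covers} or \emph{pads} $x$ if its radius is at least $\Delta(x)-q$, $\Delta(x)$ or $\Delta(x)+q$, respectively.

\paragraph{The Tree of Pieces}
Every block is the centre of a possibly empty \emph{piece}. A block belongs to the piece that has the same centre as the oldest current ball covering it. If no ball covers it, it belongs to its own piece.

This defines a tree. The parent of an item is its level-1 block, and the parent of a block is its piece. The parent of a level-$j$ piece is the level-$(j+1)$ block containing its centre, or the root if $j=h$. Every node keeps its children in a Fibonacci heap, keyed by the least pending key below them. The pending item with the least key below a node is its \emph{top item}.

\subsection{Implementing the Operations}
The main loop repeats the following until nothing is pending. If the top item of the root is guarded, scan it. Otherwise call $\textsc{Run}_h$ on the level-$h$ piece above it.

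\paragraph{$\textsc{Run}_j(Q)$}
If the top item of $Q$ is $j$-novel, call $\textsc{Learn}_j$ on its $j$-edge and return. Otherwise repeat the following $q_j$ times:
\begin{enumerate}[nosep]
\item If $Q$ has no pending item, or its top item is guarded or $j$-novel, return.
\item If $j=1$, scan the top item. Otherwise call $\textsc{Run}_{j-1}$ on the level-$(j-1)$ piece above it.
\end{enumerate}

\paragraph{$\textsc{Learn}_j(xy)$}
Add the edge $xy$ to $H_j$. While some neighbourhood has more than $R$ blocks, perform a \emph{round}: take the first $R$ blocks of a breadth-first search of it, choose one uniformly at random, and turn all blocks on the search path to it into hubs. Then call $\textsc{Renew}_j(\{x,y\})$, and move all affected blocks to their new pieces.

\paragraph{$\textsc{Renew}_j(Z)$}
Kill every ball whose snapshot meets $Z$, and give its centre a new ball unless the centre is a hub. Turn every block that has been in at least $D$ snapshots into a hub. If $j>1$, let $Z'$ be the set of level-$(j-1)$ blocks inside the level-$j$ blocks that became hubs during the current call to \textsc{Learn}. Turn them into hubs and call $\textsc{Renew}_{j-1}(Z')$.

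\paragraph{Updating the Heaps}
A piece is \emph{running} while its \textsc{Run} is in the repeat loop. After an offer, a scan, a move or the end of a run, we update the heaps upwards as far as the first running piece or the root. The key of a running piece in its parent is corrected when its run ends. Thus every top item that the algorithm reads is correct.

An offer costs $O(h)$ amortized time, and a scan costs $O(\log q_1)$. For any other update, the part between a level-$j$ piece and the next piece above it costs $O(q_j)$, because the heaps involved have size $2^{O(q_j)}$.

\subsection{The Analysis}
The following invariants hold between calls to \textsc{Learn}.
\begin{enumerate}[label=H.\arabic*,nosep]
\item Each edge of $H_j$ projects to a loop or an edge of $H_{j+1}$.\label{h1}
\item All lower-level blocks inside a hub are hubs and lie in no current snapshot.\label{h2}
\item Neighbourhoods have at most $R$ blocks. No block has been in more than $2D$ snapshots.\label{h3}
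\item Let $xy\in H_j$ join two non-hubs. If a current ball has $\Delta(x)<\rho$, then $y$ is in its snapshot and $\Delta(y)\le\Delta(x)+1$.\label{h4}
\end{enumerate}
Invariant \ref{h1} holds because $\textsc{Run}_j$ never starts with a $(j+1)$-novel item. For \ref{h3}, note that one call to \textsc{Renew} puts a block into at most $R$ new snapshots. For \ref{h4}, note that adding $xy$ after the creation of the ball would have killed it. By \ref{h1}, a finished item is not novel at any level.

Let $\nu$ be the final number of nodes and edges of $H_j$.

\begin{lemma}\label{l:balls}
At level $j$, $O(R\nu)$ balls are created, and $O(\nu/R)$ blocks become hubs by reaching $D$ snapshots.
\end{lemma}
\begin{proof}
Just after an edge is added, neighbourhoods have at most $3R$ blocks. So at any time a block lies in at most $3R$ current snapshots that contain no hub. Hence $O(R\nu)$ balls ever acquire a hub in their snapshot, and $O(R\nu)$ other balls are killed. The snapshots have total size $O(R^2\nu)$, and $D=R^3$.
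\end{proof}

Two level-$j$ blocks are \emph{close} if a hub-free path of length at most $q/2$ joins them in $H_j$. A non-hub $x$ is \emph{held} by a ball $\beta$ if $\beta$ is the oldest current ball touching $x$ and $\beta$ pads $x$. The \emph{anchor} of an item is the level-$j$ block above it in the tree.

\begin{lemma}\label{l:hold}
\begin{enumerate}[label=(\alph*),nosep]
\item The anchor of $v$ is $B_j(v)$ if this is a hub, and is close to $B_j(v)$ otherwise. During the whole execution $v$ has at most $q$ different anchors.
\item Let $x$ be held by $\beta$, and let $y$ be close to $x$. Then $y$ is in the snapshot of $\beta$. All items of $y$, and all lower-level pieces with centres inside $y$, lie below the piece of $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At a level $i<j$, a block either is the centre of its piece or is joined to that centre by a path of length at most $\rho_i$ inside a snapshot. By \ref{h1} and \ref{h2}, such paths project to hub-free walks in $H_j$. Their total length is at most $\sum_{i<j}\rho_i\le q/2$. Inside a hub there are no such paths. By \ref{h3}, the number of possible anchors is at most $\prod_{i<j}(2D_i+1)\le q$.

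(b) Let $y'$ be joined to $x$ by a hub-free path of length at most $q$. By \ref{h4}, $\beta$ covers $y'$, and every ball covering $y'$ touches $x$. So $y'$ belongs to the piece of $\beta$. Now apply the argument of (a).
\end{proof}

When a level-$j$ ball is created, consider the items whose final $j$-edge has an end in the snapshot, is not a loop, and is not yet in $H_j$. The earliest of them is the \emph{witness} of the ball. Its final key is the \emph{deadline} of the ball, which is $\infty$ if there is no witness. The deadline is determined before the radius is drawn.

An item $f$ is \emph{safe} at level $j$ if $B_j(f)$ is held by a ball with deadline greater than $t(f)$. The final $j$-edge of a safe item is therefore a loop or lies in $H_j$.

We define \emph{sound} runs from the top down. The main loop is sound. By \ref{s1}, its top item is always the earliest unfinished item and has its final key. A level-$j$ run is sound if its caller is sound, it performs all $q_j$ iterations, and in each iteration the top item of its piece has its final key, is safe, and is the earliest unfinished item below the piece.

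The \emph{first item} of a run is the top item of its piece when it starts. A current level-$j$ ball is \emph{near} an item $e$ if its snapshot contains $B_j(p(e))$ or meets a current snapshot containing $B_j(e)$.

\begin{lemma}\label{l:near}
Suppose a level-$j$ run with a sound caller starts with first item $e$, and let $\beta$ be near $e$ at this moment.
\begin{enumerate}[label=(\alph*),nosep]
\item All items in the snapshot of $\beta$ that are earlier than $e$ are finished.
\item The deadline of $\beta$ is at least $t(e)$, unless its witness lies in a level-$(j+1)$ hub.
\end{enumerate}
\end{lemma}
\begin{proof}
The witness $v$ of a current ball is unfinished, since learning its $j$-edge would have killed the ball. This settles the case $j=h$.

Let $j<h$. Then $e$ is safe at level $j+1$, so $x=B_{j+1}(e)$ is held by a ball $\beta'$ with deadline greater than $t(e)$. By \ref{h1} and \ref{h2}, every block of the snapshot of $\beta$ lies in a level-$(j+1)$ block at hub-free distance at most $4\rho_j+1$ from $x$. By Lemma~\ref{l:hold}, all its items lie below the piece of the caller. This gives (a).

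For (b), suppose that $t(v)<t(e)$ and that $B_{j+1}(v)$ is not a hub. As $v$ is unfinished, it is not below the piece of the caller. So $B_{j+1}(v)$ is not close to $x$. Therefore the snapshot of $\beta$ contains $B_j(p(v))$, and the final $(j+1)$-edge of $v$ is neither a loop nor in $H_{j+1}$. But $B_{j+1}(p(v))$ is close to $x$, so it lies in the snapshot of $\beta'$. Hence $\beta'$ has deadline at most $t(v)$, a contradiction.
\end{proof}

A level-$j$ ball is \emph{spoiled} if it is killed because of a hub of a higher level, or it is killed by a run whose caller is unsound, or its witness ever lies in a level-$(j+1)$ hub. An item $f$ is \emph{unlucky} at level $j$ if one of the following holds, and \emph{lucky} otherwise.
\begin{enumerate}[label=U.\arabic*,nosep]
\item It is exceptional, or it is the earliest item producing some edge of the link graph.\label{u1}
\item $B_j(f)$ ever becomes a hub, or $f$ is dependent and $B_j(p(f))$ ever becomes a hub.\label{u2}
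\item $B_j(f)$ lies in the snapshot of a spoiled ball.\label{u3}
\item Among all balls ever created that touch $B_j(f)$ and have deadline greater than $t(f)$, the oldest does not pad $B_j(f)$.\label{u4}
\end{enumerate}

\begin{lemma}\label{l:safe}
Let $f$ be lucky and unfinished. If every current ball with $B_j(f)$ in its snapshot has deadline at least $t(f)$, then $f$ is safe.
\end{lemma}
\begin{proof}
By \ref{u1}, no deadline equals $t(f)$. Suppose a ball with $B_j(f)$ in its snapshot and with deadline greater than $t(f)$ has been killed. By \ref{u3}, this was done by a run with a sound caller, which learned the final $j$-edge of its first item $e$. The deadline is then at most $t(e)$. So $f$ was finished by Lemma~\ref{l:near}(a), a contradiction.

Thus the current balls touching $B_j(f)$ are exactly the balls of \ref{u4} created so far. They include the ball centred at $B_j(f)$, which exists by \ref{u2}. The oldest of them pads $B_j(f)$.
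\end{proof}

Let $U_j$ be the number of unsound level-$j$ runs, $W_j$ the number of level-$j$ runs with an unsound caller, and $Z_j$ the number of unlucky items.

\begin{lemma}\label{l:unsound}
$U_j\le W_j+2qZ_j+O(R^5\nu)$.
\end{lemma}
\begin{proof}
A run begins by scanning its first item or by learning the edge of that item at one of $j$ levels. So an item is the first item of at most $j+1\le q$ runs with a sound caller.

Call a run \emph{regular} if its caller is sound and its first item is lucky. At most $W_j+qZ_j$ runs are not regular. The piece $Q$ of a regular run is the piece of a ball $\beta$, because the anchor of its first item is not a hub. By Lemma~\ref{l:hold}(a) and \ref{h4}, all items below $Q$ lie in the snapshot of $\beta$.

Cut the lifetime of $\beta$ into \emph{eras} at every creation or killing of a ball whose snapshot meets that of $\beta$. By Lemma~\ref{l:balls} and \ref{h3}, there are $O(R\nu\cdot RD)=O(R^5\nu)$ eras in total. Set aside the last regular run of each era.

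Let $\mathsf r$ be any other regular run. Let $\mathsf r'$ be the next regular run of its era, and let $e$ be the first item of $\mathsf r'$. The balls whose snapshots meet that of $\beta$ are the same throughout the era, and they are near $e$ when $\mathsf r'$ starts. Lemmas~\ref{l:near}(b) and~\ref{l:safe} now give:
\begin{quote}
Every lucky item $f$ in the snapshot of $\beta$ with $t(f)\le t(e)$ is safe at every moment of the era at which it is unfinished.
\end{quote}
In particular, $B_j(e)$ is held by one and the same ball from the start of $\mathsf r$ to the start of $\mathsf r'$. By Lemma~\ref{l:hold} this ball is $\beta$, and $e$ lies below $Q$ throughout $\mathsf r$.

Whenever $\mathsf r$ examines its top item, let $f$ be the earliest unfinished item below $Q$. Then $t(f)\le t(e)$. Suppose $f$ is lucky. Then it is safe, so all items of $B_j(f)$ lie below $Q$. If $f$ is dependent, then $B_j(p(f))$ is a non-hub equal or adjacent to $B_j(f)$, so $p(f)$ lies below $Q$ too. By the choice of $f$ and \ref{s4}, $f$ has its final key. Hence it is the top item, and it is not $j$-novel. We count guarded items as exceptional (see below), so the iteration proceeds as soundness requires.

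Therefore, if $\mathsf r$ is unsound, one of these items $f$ is unlucky. Charge $\mathsf r$ to the pair consisting of $f$ and its anchor at that moment. By Lemma~\ref{l:near}(a), $f$ becomes finished between the starts of $\mathsf r$ and $\mathsf r'$. During this period the charged anchor stays in $Q$, because the balls covering it do not change. So the pair determines first $Q$ and then $\mathsf r$. By Lemma~\ref{l:hold}(a), there are at most $qZ_j$ pairs.
\end{proof}

As this proof shows, we require that the guarded items be among the exceptional items of \ref{s4} at every level. Let $Y_j$ be the final number of items in level-$j$ hubs.

\begin{lemma}\label{l:expect}
$\E Y_j\le M/q^7$ and $\E U_j\le M/q^4$.
\end{lemma}
\begin{proof}
We use downward induction, with $W_h=Y_{h+1}=0$. For $j<h$ we have $W_j\le q_{j+1}U_{j+1}$, so $\E(W_j+Y_{j+1})\le2M/q_{j+1}^3$. This is negligible even after multiplication by a fixed power of $q$. A run with a sound caller learns only edges of the link graph, so $\nu\le M/q^{690}+W_j$.

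Consider a round of $\textsc{Learn}_j$. Let $X^+$ consist of $X_j^*$ and the ends of all edges of $H_j$ that are not in the link graph. By \ref{s3}, at most $q^{99}\le R/2$ of the $R$ search paths avoid $X^+$. So, whatever happened before, the round turns a new member of $X^+$ into a hub with probability at least $1/2$. The expected number of rounds is thus at most $2(|X_j^*|+2\E W_j)$, and each creates at most $\rho+1$ hubs. With Lemma~\ref{l:balls},
\[
\E Y_j\le\E Y_{j+1}+K\cdot O\bigl(\rho|X_j^*|+\rho\,\E W_j+\E\nu/R\bigr)=O(M/q^8).
\]

Now we count unlucky items. There are $O(M/q^7)$ of type \ref{u1} and at most $(q+1)Y_j$ of type \ref{u2}. By \ref{h3}, $O(D(W_j+Y_{j+1}))$ balls are spoiled, and each accounts for at most $RK$ items of type \ref{u3}.

For \ref{u4}, fix $f$. At most $2D$ balls have $B_j(f)$ in their snapshot. So the probability that one of them has $\Gamma>\rho/2$ is at most $2De^{-q}$, and apart from this event we may read $\Gamma$ for the radius. Consider, in order of creation, those with deadline greater than $t(f)$. Membership in this sequence and the distance $\Delta(B_j(f))$ are fixed before $\Gamma$ is drawn. The distribution of $\Gamma$ is memoryless. So, given the past and given that the ball touches $B_j(f)$, it fails to pad $B_j(f)$ with probability at most $2q\cdot q^{-8}$. Hence \ref{u4} has probability $O(q^{-7})$.

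Altogether $\E Z_j=O(M/q^6)$, and Lemma~\ref{l:unsound} gives $\E U_j=O(M/q^5)$. The hidden constants are absolute and $q$ is large, so the claim follows.
\end{proof}

\begin{theorem}\label{t:sched}
Let a relaxation system satisfy \ref{s1}--\ref{s4}, with all guarded items exceptional. The algorithm finishes all items with $O(M)$ scans in expectation. Apart from the scanning procedure, it takes $O(M(h+\log q_1))$ expected time, plus $O(h)$ per offer.
\end{theorem}
\begin{proof}
A scan made by the main loop or by a sound run finishes an item. So the number of scans is $n_0\le M+q_1U_1$. The number $n_j$ of level-$j$ runs satisfies $n_j\le n_{j-1}/q_j+U_j$. By Lemma~\ref{l:unsound} these numbers are finite, and by \ref{s1} all items are finished at the end. By Lemma~\ref{l:expect}, $\E n_0=O(M)$ and $\sum_jq_j\E n_j=O(M)$. This pays for the heap updates after scans and runs. The guarded scans cost $O(q_h)$ each.

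After a new edge, only $O(R)$ neighbourhoods have to be checked, each by a search of cost $O(R^2)$. Creating or killing a ball costs $O(RD)$. So maintaining level $j$ takes $O(R^5\nu)$ time, which is $O(M/q)$ in expectation. All calls to $\textsc{Learn}_j$ together move $O(R^2\nu)$ blocks of level $j$ and at most $qY_j$ blocks of lower levels. Updating the heaps as far as the level-$(j+1)$ pieces costs $O(q)$ per move, again $O(M/q)$ in expectation.

It remains to count the updates that start in a call to $\textsc{Learn}_i$ and pass through a level-$j$ piece with $j>i$ that is not running. We claim that there are none during a sound level-$j$ run. Such a call lies within a level-$(j-1)$ run, whose first item $e$ is safe at level $j$. The item whose edge is learned lies below the same level-$(j-1)$ piece as $e$ did. Every piece that gains or loses a block is reached from $e$ by following the learned edge and, at each level below $j$, $O(1)$ paths inside snapshots or neighbourhoods. By \ref{h1} and \ref{h2}, its centre lies in a level-$j$ block close to $B_j(e)$. By Lemma~\ref{l:hold}(b), it lies below the running level-$j$ piece, which proves the claim.

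An unsound level-$j$ run contains at most $q_j\cdot q_{j-1}^{O(1)}\le q_j^2$ moves made by such calls. Their cost at level $j$ is $O(q_j^3U_j)$, which is $O(M/q_j)$ in expectation. Initialization takes $O(Mh)$ time.
\end{proof}

\section{Single-Source Shortest Paths in Dense Distance Graphs}\label{s:sssp}
Replace each boundary vertex by one copy per region, called a \emph{terminal}. Connect its copies into a path, in their order around the vertex, by zero-length edges in both directions. We call these edges \emph{joints}. Attach $s$ and the edges of $P$ to arbitrary copies, and number the terminals. From now on all lengths are reduced by $\phi$.

Let $d(v)$ be the lexicographically least pair (length, number of edges) over all paths from $s$ to $v$. The \emph{parent} of $v$ is the lowest-numbered terminal that can precede $v$ on such a path.

\begin{lemma}\label{l:planar}
Join two terminals if they are consecutive on a hole, or share a joint, or one is the parent of the other through an edge of the DDG. The resulting graph is planar.
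\end{lemma}
\begin{proof}
Pull the regions apart, and attach each terminal to its vertex by a pendant edge in the corner that faces the hole. Draw the joints, and draw the edges between consecutive terminals alongside the boundary walks. This gives a plane graph.

Write $d(u)=(a_u,b_u)$. Assign each vertex $x$ of $G_i$ to the reachable terminal $u$ of $G_i$ that minimizes $(a_u+\phi(u)+\operatorname{dist}_{G_i}(u,x),\,b_u,\,u)$, where $\operatorname{dist}$ uses the original lengths. Then all vertices on a shortest path from $u$ to $x$ are assigned to $u$. So $u$ and its assigned vertices form a connected set. If $u$ is the parent of $v$ through an edge of the DDG, then the vertex of $v$ is assigned to $u$: the terminal $v$ itself ties in length and loses in the number of edges. Contracting the connected sets yields a planar graph containing all required edges.
\end{proof}

\subsection{The Algorithm}
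\begin{lemma}\label{l:decomp}
After $O((|V(G_i)|+|\partial G_i|^2)\log|V(G_i)|)$ preprocessing time, independent of $\phi$, the clique of $G_i$ is represented by $O(1)$ non-negative staircase Monge matrices of size $O(|\partial G_i|)$, with constant-time access to entries. In each matrix, an interval of rows corresponds to an interval of a hole, read forwards or backwards, and so does an interval of columns. The other rows and columns are dummies. An entry is at least the length of the corresponding edge, and each edge has an entry equal to its length.
\end{lemma}
\begin{proof}
This is the decomposition in~\cite[Section~6]{GK}, with a different padding. The distances within a hole form two staircase Monge matrices, one for each direction. For two different holes, Mozes and Wulff-Nilsen~\cite[Section~4.4]{MWN} compute in the stated time $O(1)$ rectangular Monge matrices, with rows and columns ordered along the holes, whose entrywise minimum is the distance. Cut them where a hole's sequence wraps around. An $a\times c$ matrix $A$ becomes the staircase matrix $\mm[u,v]=A[\min(u,a),\max(v-a,1)]$ of size $a+c$. Reducing by $\phi$, and repeating rows and columns, preserve the Monge property.
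\end{proof}

\paragraph{The Parameters}
We use two settings.
\begin{itemize}[nosep]
\item In the \emph{general setting}, $b=N$, $|P|=O(N^2)$, and we use gates.
\item In the \emph{small setting}, $P=\emptyset$, $b=\max_i|\partial G_i|=w^{O(1)}$, and no gates are needed.
\end{itemize}
Let $q_*$ be the larger of $(\log^*b)^2$ and a sufficiently large constant. Start from the least power of two that is at least $\max(\log b,q_*)$. While the current number $q$ has $\log q\ge q_*$, continue with the least power of two that is at least $\log q$. Call the numbers obtained $q_{j_0}>\dots>q_1$. Then $j_0=O(\log^*b)$ and $\log q_1<q_*\le q_1$.

Put $s_{2j-1}=q_j^{700}$, $s_{2j}=q_j^{719}$ and $\Lambda=2j_0$. By repeating its last row and column, pad each matrix to a power of two larger than $s_\Lambda$, and build its network.

\paragraph{The Items}
There is one item for each terminal, gate and edge of $P$. A port of weight $\alpha$ is represented by a \emph{chain} of $\alpha$ items. The items of the edges of $P$ leaving one terminal also form a chain. Scanning an item of a chain passes its key to the next item, with the position updated. Keys are tuples
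\[
(\text{value},\ \text{stage},\ \text{gap},\ \text{position in the chain},\ \text{holder},\ \text{link}),
\]
compared lexicographically. The stage increases along every route through a network, and terminals have the last stage. The gap is $0$ unless stated otherwise. The rules are as follows.
\begin{itemize}
\item Scanning a terminal $u$ with value $(x,y,\cdot)$ forms $\delta=(x,y+1,u)$. It issues the token with offset $\delta$ in every matrix where $u$ is a row, unless this was done before. It offers the value $\delta$ across its joints, with link $u$, and to its chain of edges of $P$.
\item A bid of $(u,\delta)$ for a port $\pi$ is an offer to the first item of $\pi$. It has value $\delta+A[u,\pi]$, gap $|\pi-\val(u)|$ and link $u$.
\item Scanning the last item of a port calls \textsc{Isolate}. If the port is the leaf of a non-dummy column $v$, the item also offers its value plus $\mu(v)$ to the terminal $v$, with itself as the link.
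\item A token reaching a closed gate offers to it the token's least value in the rectangle behind it. Gates are guarded, and scanning a gate opens it.
\item Scanning an edge of $P$ offers its value plus its length to the head of the edge. In offers to and from such items, the link is the recipient.
\end{itemize}
The source starts with value $(0,0,0)$. We run the algorithm of Section~\ref{s:sched}.

A frame of length $m'$ has $O(m'\log^3s_1)$ items. So we may take
\[
M=\Theta\bigl(\Lambda\log^3s_1\cdot(N+(g+|P|)\,q_{j_0}^{720})\bigr).
\]

\subsection{Correctness}
The \emph{final token} of a reachable terminal $u$ with $d(u)=(x,y)$ has offset $(x,y+1,u)$. For a port or a gate, the final key is the least key that a final token of one of its rows could offer. That row is its \emph{owner}. Final keys are passed along chains. The final key of a terminal $v\ne s$ is the least offer that results from final keys. By Lemma~\ref{l:decomp}, its value consists of $d(v)$ and the parent of $v$. By induction, no token is better than the final token of its row, and no offer is below a final key.

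Call a port \emph{settled} if it is isolated and its distributor has received a token that owns one of the port's columns among all final tokens. By Lemma~\ref{l:dist}, a settled port stays isolated for ever.

\begin{lemma}\label{l:deliver}
Let $\pi$ be a port with owner $u$. Call the ports and the gate on the route from $u$ to the distributor of $\pi$ \emph{upstream}. If $\pi\ne\val(u)$, let $\pi'$ be the neighbour of $\pi$ in the direction of $\val(u)$.
\begin{enumerate}[label=(\alph*),nosep]
\item The terminal $u$, the upstream items and the items of $\pi'$ are earlier than the items of $\pi$.
\item Suppose the final token of $u$ has been issued, the upstream gate is open, and $\pi'$ and the upstream ports are settled. Then the first item of $\pi$ has its final key.
\item If the last item of $\pi$ is finished, then $\pi$ is settled. If any item of $\pi$ is finished, then the final token of $u$ has been issued, the upstream gate is open, and the upstream ports are settled.
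\end{enumerate}
\end{lemma}
\begin{proof}
(a) Issuing a token adds one edge, and all entries are non-negative. Along a route, values do not decrease and stages increase. By Lemma~\ref{l:valley}, the final value of $\pi'$ is at most that of $\pi$. If the two are equal, both ports have owner $u$, and $\pi'$ has the smaller gap.

(b) The final token $\tau$ of $u$ owns, among all final tokens, the column at which it attains its value in $\pi$. It owns this column upstream too, where there are no additional rows. By \ref{d1} and \ref{d3}, it is forwarded all the way, and it is on the list of the group of $\pi$. Since $\pi'$ is isolated, $\pi$ is the port of this group nearest to the valley. Now apply \ref{d2}.

(c) An item of $\pi$ has its final key only if $\tau$ has arrived. Each upstream port was isolated when $\tau$ passed it, and has been settled since. Scanning the last item of $\pi$ isolates $\pi$.
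\end{proof}

Lemma~\ref{l:deliver} gives \ref{s1} for the first items of ports. A gate has the same owner as the port in front of it and is later than that port, so \ref{s1} holds for gates. Every other item except the source receives its final key from the scan of one earlier item.

Next we check that the rectangles with gates are gated. When a gate is scanned, it is the earliest unfinished item, and its value is the least value of the leader. The other tokens it holds have larger values. So does any token passing a gate that is still closed, since that gate is later. The port in front of an open gate is finished, hence settled. So a token that reaches an open gate afterwards has just been issued, by a terminal that is later than the gate we are considering. Its values are larger as well.

\subsection{The Blocks}
Fix $j\le j_0$, and put $q=q_j$, $k=q^{700}$ and $T=q^{19}$. Level $j$ has four kinds of blocks.
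\begin{itemize}[nosep]
\item A \emph{terminal block} is an aligned interval of $k$ terminals of a hole. The last one may be shorter.
\item A \emph{diagonal block} consists of the items of all frames inside an aligned interval of length $k$ of a matrix.
\item In a frame whose cells have length at least $k$, a \emph{column block} consists of the items of all column distributors inside an aligned interval of $k$ columns.
\item Every remaining item is a \emph{singleton}.
\end{itemize}
These partitions are nested.

\begin{lemma}\label{l:blocks}
Level $j$ satisfies \ref{s2}--\ref{s4}, and all gates are exceptional.
\end{lemma}
\begin{proof}
\emph{Condition \ref{s2}.} A block has $O(k\Lambda\log^3s_1)\le kq$ items. A frame of length $m'$ contributes $O(\sum_{i:s_i\ge k}(m'/s_i)\log^3s_{i+1})=O(m'q^3/k)$ singletons, and the frames have total length $O(M)$. So there are $O(Mq^3/k)$ blocks.

A singleton produces at most one edge. The rows of a diagonal block meet at most two terminal blocks, and so do the columns of a diagonal or column block. The owner of an item of a column block owns one of the block's columns. So by Lemma~\ref{l:changes}(a) with $a=k$, the links of column blocks produce $O(M/k)$ edges. By Lemma~\ref{l:planar}, so do the joints.

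\emph{Condition \ref{s3}.} A \emph{segment} is an aligned interval of $kT$ terminals of a hole. Contract the segments in the graph of Lemma~\ref{l:planar}. This gives a planar graph $\Pi$ with $O(M/(kT))$ nodes. Choose a set $S$ of $O(M/(kT^2))$ segments such that the components of $\Pi-S$ have at most $T^2$ nodes.

A non-terminal block is \emph{pure} if the owners of its items lie in one aligned interval of $kT$ rows. Singletons, diagonal blocks and the blocks of frames of length $kT$ are pure. All other column blocks lie in frames with cells of length at least $kT$. By Lemma~\ref{l:changes}(a), only $O(M/(kT))$ of them are impure.

Let $X_j^*$ contain the impure blocks and the blocks of every segment that is in $S$, is next to a segment of $S$ on its hole, or meets more than $T^3$ edges of the link graph. Then $|X_j^*|=O(M/q^{719})$.

A pure block is adjacent only to terminal blocks. These lie in at most two consecutive segments of its rows and at most two consecutive segments of its columns. Suppose it is adjacent to a surviving row segment $\sigma$ and, through a terminal $v$, to a surviving column segment. The parent of $v$ is an owner in the block. So its segment is $\sigma$ or is next to $\sigma$, and it is not in $S$. Hence all surviving segments adjacent to the block lie in one component of $\Pi-S$. The same holds for two surviving segments that share a joint. Thus, after $X_j^*$ is removed, a component has at most $T^2(T+T^3)\le q^{99}$ blocks.

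\emph{Condition \ref{s4}.} Declare exceptional the source, the heads of edges of $P$, and all singletons, which include the gates. In each column block, also declare exceptional:
\begin{itemize}[nosep]
\item for each cell, the earliest item whose owner lies in that cell;
\item for each row that owns a column further left in the frame, the earliest item with that owner.
\end{itemize}
By Lemma~\ref{l:changes}, there are $O(Mq^3/k)$ exceptional items.

Among the other items, declare dependent all terminals and every item that is the earliest in its block with its owner. A terminal is then the link of at most two terminals, of one dependent item in each of $O(1)$ diagonal blocks, and of one in each of $O(\Lambda)$ frames. Any other item is the link of at most one dependent item. This is at most $q$ in either case.

A terminal has its final key once its link is finished. An item that is not first in its chain has its final key once its predecessor, which is in the same block, is finished.

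Finally, let $f$ be the first item of a port $\pi$ with owner $u$. Suppose $f$ is not exceptional and the hypothesis of \ref{s4} holds. The final token of $u$ has been issued, because either $u$ or an item with owner $u$ is finished. By Lemma~\ref{l:deliver}(a) and (c), $\pi'$ and the upstream ports inside the block are settled. In a diagonal block there are no other upstream ports. In a column block, the rest of the route depends only on the cell of $u$. Some earlier item of the block has its owner in that cell, so Lemma~\ref{l:deliver}(c) applies to the rest of the route. By Lemma~\ref{l:deliver}(b), $f$ has its final key.
\end{proof}

In the general setting $\log M=O(q_{j_0})$, and we take $h=j_0$.

\paragraph{Further Levels in the Small Setting}
Here we continue with $q_{j+1}=2^{q_j}$ until $2^{q_h}\ge M^{1/1000}$. Let $j>j_0$ and $q=q_j$. Then $b\le q<M^{1/1000}$, and a region has at most $q^2$ items. The graph in which two regions are adjacent when they share a joint is planar.

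We form the blocks from level $h$ downwards, starting with the set of all regions. Inside each level-$(j+1)$ block, remove an $O(q^{-10})$ fraction of the regions so that the components have at most $q^{20}$ regions. Pack the components and the removed regions greedily into blocks of at most $q^{701}$ items. There are $O(1+M/q^{701})$ blocks, and $O(M/q^9)$ joints run between different blocks. The construction takes $O(Mh)$ time.

For a joint between different blocks of level $j_0+1$, we change the link of its offers to the recipient. A terminal with a joint that leaves its level-$j$ block, for $j>j_0$, is declared exceptional at all levels up to $j$. This does not affect the bounds of Lemma~\ref{l:blocks}. Above level $j_0$ the link graphs have no edges, and no item is dependent. Condition \ref{s4} holds there because the proof of \ref{s1} uses only items of the same region and neighbours across joints.

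\subsection{The Running Time}
By Theorem~\ref{t:sched}, there are $O(M)$ scans in expectation. An item of a chain is scanned at most as often as its predecessor. So the total weight of the calls to \textsc{Isolate} is at most the number of scans. Each gate is opened once, and the gates have total weight $O(M)$. By Lemma~\ref{l:net} and Theorem~\ref{t:sched}, the expected running time is
\[
M\,2^{O(\Lambda)}(h+\log q_1)=\bigl(N+(g+|P|)\log^{720}(2b)\bigr)\,2^{O(\log^*b)}\log^*N .
\]
Consider an $r$-division with $P=\emptyset$. If $\sqrt r\ge\log^{720}n$, we use the general setting, and $\log^*N\le\log^*r+O(1)$. Otherwise we use the small setting. In both cases $g\log^{720}(2b)=O(n/\sqrt r)$. This proves our main theorem.

\begin{theorem}\label{t:main}
Let $G$ be partitioned as in Section~\ref{s:pre}, and let each region be preprocessed separately in $O((|V(G_i)|+|\partial G_i|^2)\log|V(G_i)|)$ time. Then a Las Vegas algorithm solves any instance $(P,\phi,s)$ of the single-source shortest paths problem on the dense distance graph in expected time
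\[
\bigl(N+(g+|P|)\log^{O(1)}N\bigr)\,2^{O(\log^*N)} .
\]
For an $r$-division with any $r$, and $P=\emptyset$, the expected time is $O\bigl(\frac n{\sqrt r}\,2^{O(\log^*r)}\log^*n\bigr)$.
\end{theorem}

\begin{remark}\label{r:largeP}
With $|P|=\Theta(N)$ arbitrary edges, the problem contains shortest paths in general sparse digraphs. For large $P$ one can take $b=\max_i|\partial G_i|$, use gates, relax the edges of $P$ directly, and keep all items in one Fibonacci heap. By \ref{s1}, every item is then scanned once. For an $r$-division this takes $O(|P|)+\frac n{\sqrt r}\log n\,(\log^*r)^{O(1)}$ expected time.
\end{remark}

\section{Implications}\label{s:impl}
Theorem~\ref{t:main} needs no preprocessing across regions, so it applies when regions change. We give one example.

\paragraph{Dynamic Distance Oracles for Directed Planar Graphs}
Following~\cite{FR}, keep an $r$-division~\cite{KMS}, adjusted as in Remark~\ref{r:corner}. When a length changes, recompute the matrices of its region in $O(r\log r)$ time~\cite{Klein,MWN}. For a query $(s,t)$, first search the region of $s$. Then apply Theorem~\ref{t:main} with $O(\sqrt r)$ additional edges from $s$ to the boundary of that region. Finally, search the region of $t$ starting from the computed distances. We choose $r=(n/\log n)^{2/3}$.

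\begin{corollary}
A planar digraph with non-negative real lengths can be preprocessed in $O(n\log n)$ time so that length updates and exact distance queries take $n^{2/3}\log^{1/3}n\cdot2^{O(\log^*n)}$ expected time each.
\end{corollary}

The same scheme with the algorithm of~\cite{GK} gives $O(n^{2/3}\log^{5/3}n/\log^{4/3}\log n)$.

\end{document}
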